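\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\spa}{\operatorname{span}}
\def\<{\langle}
\def\>{\rangle}
\def\va{\varphi}
\def\ve{\varepsilon}
\def\Om{\Omega}
\def\tc{\tilde c}
\def\proof{\noindent{\it Proof: }}
\def\qed{\hfill$\square$\medskip}

\begin{document}
\title{Elementary factors of the vectorial Ribaucour transformation for
submanifolds of constant sectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the $L$-transformation of Guimar\~aes and Tojeiro, for submanifolds of
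constant curvature $c$ in a space form of curvature $\tc$, is generated by
transformations of rank at most two. For Riemannian space forms with $c>0$ or $c<\tc$,
and after a redundant part of the data is removed, an $L$-transformation with $L$
invertible decomposes globally along \emph{every} $L$-invariant subspace. If $c=\tc=0$
the same holds up to a Combescure transformation. In particular, real Jordan blocks give
iterates of scalar transformations. For all other pairs $(c,\tc)$ there are data of
arbitrarily large rank that admit no decomposition. Nevertheless, we prove that for
submanifolds with flat normal bundle, any $(c,\tc)\neq(0,0)$ and any signature of the
ambient space, such a transformation of rank $k$ is locally a composition of at most
$4k+2$ transformations of rank at most two, through immersed submanifolds of curvature
$c$. Rank two cannot be lowered to one.
\end{abstract}

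Many of the known local examples of isometric immersions
$f\colon M^n(c)\to\Q^{n+p}(\tc)$ between space forms are obtained by transforming simpler
ones. The Ribaucour transformation of surfaces of constant Gauss curvature \cite{bi} was
carried over to arbitrary dimension and codimension by Dajczer and Tojeiro \cite{dt}.
Iterated Ribaucour transformations are best handled in vectorial form, as was done in
\cite{lm} for orthogonal systems and in \cite{dft} for submanifolds. Guimar\~aes and
Tojeiro \cite{gt} found vectorial transformations that keep the curvature constant. These
are governed by an endomorphism $L$ of a vector space $V$ and are called
$L$-transformations. We refer to $\dim V$ as the \emph{rank}. Rank one is the scalar
transformation of \cite{dt}.

The decomposition theorem of \cite{gt} (Theorem 31 there) concerns Riemannian ambient
spaces and operators of the form $L=L_1\oplus L_2$. It expresses the $L$-transformation
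as an $L_1$-transformation followed by an $L_2$-transformation when $(c,\tc)$ belongs to
$$
\Dc=\{c>0\}\cup\{c<\tc\}\cup\{(0,0)\}.
$$
For the other pairs, that is, for $\tc<0$ and $\tc\leq c\leq 0$, the invertibility of two
blocks of a matrix $\Om$ has to be assumed. The theorem says nothing about a Jordan block,
so it leaves open what the building blocks of the $L$-transformation are, and whether
their rank is bounded. In this paper we answer both questions.

We first show that for $(c,\tc)\in\Dc$ the direct sum hypothesis is unnecessary
(Theorem \ref{thm:A}). If $L$ is invertible, then the data can be replaced by
\emph{reduced} ones, and these decompose on all of $M^n$ along any invariant subspace.
The transformation then has one scalar factor for each real eigenvalue and one factor of
rank two for each pair of conjugate eigenvalues, in any prescribed order. This corrects
the assertion in \cite[Remarks 32]{gt} that only diagonalizable operators lead to iterates
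of scalar transformations.

The set $\Dc$ is the exact range of this result. For every pair outside $\Dc$ we construct
reduced data of any even rank that cannot be decomposed along any proper invariant
subspace. Our main result, Theorem \ref{thm:B}, is that these transformations are
still generated in rank at most two. It applies to immersions with flat normal
bundle, the setting in which $L$-transforms are constructed in \cite{gt}, in space forms
of any signature, and it makes no assumption on the blocks of $\Om$. The proof removes the
degeneracies of $\Om$ one at a time by means of auxiliary scalar transformations. A last
auxiliary transformation makes all intermediate maps immersions. Singular operators $L$
are treated in Remarks \ref{re:singular}. We also prove that a transformation with nonreal
eigenvalues may fail to be an iterate of scalar ones, so the bound two is optimal.

Several of our tools have precedents. The Schur complement formulae in
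Proposition \ref{prop:split} are those of \cite{lm,dft,gt}. The correspondence between
factorizations and nondegenerate invariant subspaces is classical for rational matrix
functions \cite{bgk,ag}, and the map $Z_\mu$ of Lemma \ref{le:Z} is a transfer function of
the kind used by Sakhnovich \cite{sa}. Ribaucour transformations can also be viewed as
dressing actions of rational loops \cite{bdpt,tw}. For compact groups, generators of
rational loop groups were found by Uhlenbeck \cite{uh}, Terng and Wang \cite{tw}, and
Donaldson, Fox and Goertsches \cite{dfg}. The last of these papers covers the symmetric
spaces of $SO(n)$, and is thus the algebraic counterpart of our factorization when
$0<c<\tc$. Noncompact groups were studied by Goertsches \cite{go} and by Wang, Goertsches
and Wang \cite{wgw}. The latter treat the untwisted groups of $GL(n)$ and $U(p,q)$, and
already use auxiliary poles to break up factors. These results do not cover the twisted
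indefinite orthogonal groups that arise here, and none of them is used in our proofs.

\section{Preliminaries}

A Ribaucour transform of an immersion may have singular points, so in this section we set
up the $L$-transformation for a slightly larger class of maps. Throughout, $M$ is a
connected manifold of dimension $n\geq2$, and $p\geq1$. The space form $\Q_s^{n+p}(\tc)$
of index $s$ is a pseudo-Euclidean space $\mathbb E$ if $\tc=0$. Otherwise it is the whole
quadric $\<y,y\>=1/\tc$ in a pseudo-Euclidean space $\mathbb E$. Maps into it are regarded
as $\mathbb E$-valued.

\subsection{Framed maps}

A \emph{framed map} is a smooth map $f\colon M\to\Q_s^{n+p}(\tc)$ together with a positive
definite subbundle $T\subset f^*T\Q_s^{n+p}(\tc)$ of rank $n$ that contains the image of
$df$. An isometric immersion of a Riemannian manifold is framed in a unique way. Let $N$
be the orthogonal complement of $T$. For sections $U$ of $T$ and $\xi$ of $N$ we write
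$$
dU=\nabla U+\alpha(\,\cdot\,,U)-\tc\<df,U\>f,\qquad d\xi=-A_\xi+\nabla^\perp\xi .
$$
Thus $A_\xi\colon TM\to T$ satisfies $\<A_\xi X,U\>=\<\alpha(X,U),\xi\>$. The Gauss,
Codazzi and Ricci equations follow from $d^2=0$ as usual. The form $\<A_\xi X,dfY\>$ is
symmetric in $X,Y$, and $N$ is flat if and only if all the forms $\<A_\xi X,A_{\xi'}Y\>$
are symmetric.

We say that $f$ \emph{has curvature $c$} if the curvature tensor of $T$ is
$R(X,Y)=c\,dfX\wedge dfY$. By the Gauss equation, this means that
$$
\Theta(X,U;Y,U')=\<\alpha(X,U),\alpha(Y,U')\>-(c-\tc)\<dfX,U\>\<dfY,U'\>
$$
is symmetric in $X,Y$. Where $f$ is an immersion, it says that the induced metric has
constant sectional curvature $c$. If $c=\tc=0$, a \emph{Combescure step} replaces $f$ by
another map framed by the same bundle $T$. It does not change $A$, $\nabla$ or
$\nabla^\perp$.

\subsection{The $L$-transformation}

\begin{definition}\label{df:datum}{\em
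Let $f$ be a framed map with curvature $c$, and let $L$ be an endomorphism of a
finite-dimensional real vector space $V$. An \emph{$L$-datum} on $f$ consists of
$\nu_v\in\Gamma(T)$, $\beta_v\in\Gamma(N)$ and $\va_v\in C^\infty(M)$, depending linearly
on $v\in V$, and of a smooth field $\Om$ of bilinear forms on $V$. Setting
$G_v=\nu_v+\beta_v+\tc\va_vf$, we require that $\Phi_v=dG_v$ take values in $T$ and that
\begin{gather}
d\va_v=\<G_v,df\>,\qquad d\Om(u,v)=\<G_u,\Phi_v\>,\label{eq:d}\\
\Phi_{Lv}+A_{\beta_v}+(c-\tc)\va_v\,df=0,\label{eq:L}\\
\Om(u,v)+\Om(v,u)=\<G_u,G_v\>,\qquad \Om(u,Lv)+\Om(v,Lu)=\rho(u,v),\label{eq:alg}
\end{gather}
where $\rho(u,v)=\<\beta_u,\beta_v\>-(c-\tc)\va_u\va_v$. The datum is \emph{regular} if
$\Om$ is everywhere nondegenerate. In that case, define $z\colon M\to V$ and, for
$y\in\mathbb E$, $w(y)\colon M\to V$ by
$$
\Om(v,z)=\va_v,\qquad \Om(v,w(y))=\<G_v,y\>\qquad\mbox{for all } v\in V.
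$$
The \emph{$L$-transform} of $f$ is $\tilde f=f-G_z$, and we set $\Pc y=y-G_{w(y)}$.}
\end{definition}

A $V$-valued function used as a subscript is substituted pointwise, so that
$d(G_z)=\Phi_z+G_{dz}$. For an immersion $f$, Definition \ref{df:datum} is Definition 11
of \cite{gt}, with the endomorphism $\Om$ written as the form $\<u,\Om v\>$. The next
result is contained in \cite{dft,gt} in that case.

\begin{proposition}\label{prop:basic}
The map $\Pc$ is an isometry of $\mathbb E$ at each point, $\tilde f$ is framed by
$\Pc T$, and
\begin{equation}\label{eq:tr}
d\tilde f=\Pc(df-\Phi_z),\qquad \tilde A_{\Pc\xi}=\Pc(A_\xi+\Phi_{w(\xi)}),\qquad
\tilde\nabla^\perp\Pc\xi=\Pc\nabla^\perp\xi .
\end{equation}
Moreover, $\tilde f$ has curvature $c$, and it has flat normal bundle if $f$ does. If
$\dim V=1$, then $f$ is an $L$-transform of $\tilde f$.
\end{proposition}

\proof For $w=w(y)$ we have $\<G_w,G_w\>=2\Om(w,w)=2\<G_w,y\>$, so $\Pc$ is an isometry.
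If $\tc\neq0$ then $\va_v=\<G_v,f\>$, hence $\tilde f=\Pc f$ lies in the quadric.
Differentiating the equations that define $z$ and $w(\xi)$ gives
$$
\Om(v,dz)=\<G_v,df-\Phi_z\>,\qquad \Om(v,d(w(\xi)))=\<G_v,d\xi-\Phi_{w(\xi)}\>.
$$
Therefore $d\tilde f=\Pc(df-\Phi_z)$ and $d(\Pc\xi)=\Pc(d\xi-\Phi_{w(\xi)})$, which is
(\ref{eq:tr}).

Given $X$ and $U$, define $h\in V$ by $\Om(h,v)=\<\Phi_vX,U\>$, and define $h'$ from $Y$
and $U'$ in the same way. By (\ref{eq:tr}) and (\ref{eq:L}),
\begin{gather*}
\tilde\alpha(X,\Pc U)=\Pc(\alpha(X,U)+\beta_h),\qquad
\<d\tilde fX,\Pc U\>=\<dfX,U\>-\va_h,\\
\<\alpha(X,U),\beta_v\>+(c-\tc)\va_v\<dfX,U\>=-\Om(h,Lv).
\end{gather*}
It follows that
$$
\tilde\Theta(X,\Pc U;Y,\Pc U')-\Theta(X,U;Y,U')=\rho(h,h')-\Om(h,Lh')-\Om(h',Lh)=0,
$$
so $\tilde f$ has curvature $c$.

If $\dim V=1$, regard $G,\va,\Om,L$ as a vector and scalars. Then $\Pc G=-G$ and
$\rho=2L\Om$. Put $\hat G=-G/\Om$, $\hat\va=\va/\Om$ and $\hat\Om=1/\Om$. We have
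$d\hat G=-\Pc\Phi/\Om$, and (\ref{eq:d}) and (\ref{eq:alg}) follow at once for
$\tilde f$. By (\ref{eq:tr}), the left-hand side of (\ref{eq:L}) becomes
$(\rho/\Om-2L)\Pc\Phi/\Om=0$. The transform of $\tilde f$ by this datum is
$\tilde f+G\va/\Om=f$.\qed

Consider the bundle $\E=T\oplus N\oplus\R$ and write $Cv=(\nu_v,\beta_v,\va_v)$. On $\E$
we have the quadratic forms
\begin{gather*}
g=\<\nu,\nu\>+\<\beta,\beta\>+\tc\va^2,\qquad r=\<\beta,\beta\>-(c-\tc)\va^2,\\
q_\mu=\mu g-r=\mu\<\nu,\nu\>+(\mu-1)\<\beta,\beta\>+(\mu\tc+c-\tc)\va^2,
\end{gather*}
and we use the same letters for their polarizations. \emph{If $c=\tc=0$, we omit the
summand $\R$ from $\E$ and the component $\va_v$ from $Cv$.} With this convention, $q_\mu$
is degenerate for at most three values of $\mu\in\C$, all of them real. We let $\Pc$ act
as the identity on the summand $\R$, so that it identifies the bundles $\E$ of $f$ and
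$\tilde f$ together with their forms.

The right-hand sides in (\ref{eq:alg}) are $g(Cu,Cv)$ and $r(Cu,Cv)$. Given the first
identity in (\ref{eq:alg}), the second one is therefore equivalent, for any fixed $\mu$, to
\begin{equation}\label{eq:mu}
\Om(u,(\mu-L)v)+\Om(v,(\mu-L)u)=q_\mu(Cu,Cv).
\end{equation}

\begin{lemma}\label{le:exist}
$(i)$ Let $W$ be an invariant subspace on which $L$ is invertible. If $C|_W$ vanishes at
one point, then it vanishes identically.

\noindent $(ii)$ Suppose that $M$ is simply connected and $N$ is flat. Let
$L=L_0\oplus L_1$ on $V=V_0\oplus V_1$, with $L_1$ invertible, and let an $L_0$-datum be
given. Then any extension to $V$ of its values $C(x_0)$ and $\Om(x_0)$ that satisfies
(\ref{eq:alg}) comes from an $L$-datum extending the given one.
\end{lemma}

\proof The first equation in (\ref{eq:d}), together with the condition that $dG_v=\Phi_v$
be $T$-valued, amounts to
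$$
\nabla\nu_v=\Phi_v+A_{\beta_v}-\tc\va_v\,df,\qquad
\nabla^\perp\beta_v=-\alpha(\,\cdot\,,\nu_v),\qquad d\va_v=\<\nu_v,df\>.
$$
On an invariant subspace where $L$ is invertible, put $S=I-L^{-1}$ and $S'=cI-(c-\tc)S$.
By (\ref{eq:L}), the system becomes
\begin{equation}\label{eq:sys}
\nabla\nu_v=A_{\beta_{Sv}}-\va_{S'v}\,df,\qquad
\nabla^\perp\beta_v=-\alpha(\,\cdot\,,\nu_v),\qquad d\va_v=\<\nu_v,df\>.
\end{equation}
This is a homogeneous linear system for $C$, which proves $(i)$.

The compatibility condition for $\va_v$ is the symmetry of $\<A_\xi X,dfY\>$. By the
Gauss, Codazzi and Ricci equations, the other two are
$$
R(X,Y)\nu_v=(dfX\wedge dfY)\nu_{((c-\tc)S+S')v}\quad\mbox{and}\quad
R^\perp\beta_v=R^\perp\beta_{Sv}.
$$
Both hold, so (\ref{eq:sys}) can be solved on $V_1$ with any initial values.

Differentiating $\<\Phi_v,\xi\>=0$ and $d\va_v=\<G_v,df\>$ gives
$\<\Phi_v\wedge A_\xi\>=0=\<\Phi_v\wedge df\>$ for all $v\in V$. If $u\in V_1$, then at
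each point $\Phi_u$ is a combination of $df$ and some $A_\xi$. Hence $\<G_u,\Phi_v\>$ and
$\<G_v,\Phi_u\>$ are closed, and we obtain $\Om$ by integration. Finally,
$d\rho(u,v)=\<G_u,\Phi_{Lv}\>+\<G_v,\Phi_{Lu}\>$ by (\ref{eq:L}). Thus the two sides of
each identity in (\ref{eq:alg}) have the same differential.\qed

\section{Quotients and reductions}

In this section we describe two ways of lowering the rank of a datum. Neither imposes any
restriction on $c$, $\tc$, $s$ or $L$.

Let $W\subset V$ be an $L$-invariant subspace such that $\Om_W=\Om|_{W\times W}$ is
everywhere nondegenerate. The restriction of the datum to $W$ is then a regular
$L|_W$-datum, and we denote its objects by $f_W$, $\Pc_W$, $z_W$ and $w_W$. For $v\in V$,
define functions $v',v''\colon M\to v+W$ by
$$
\Om(W,v')=0=\Om(v'',W).
$$
They depend only on the class of $v$ in $V/W$. Let $\bar L$ be the operator induced by $L$
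on $V/W$.

\begin{proposition}\label{prop:split}
The formulae
$$
\bar Cv=\Pc_WCv'',\qquad \bar\va_v=\va_{v''},\qquad \bar\Om(u,v)=\Om(u'',v'')
$$
define an $\bar L$-datum on $f_W$. It is regular if and only if the given datum is
regular, and in that case its transform is the framed map $\tilde f$.
\end{proposition}

\proof For $u\in W$ we have $\<G_u,G_{v''}\>=\Om(u,v'')$. Hence
$v''-w_W(G_{v''})=v'$, and
$$
\bar G_v=\Pc_WG_{v''}=G_{v'}.
$$
The differentials $dv'$ and $dv''$ take values in $W$, and for $u\in W$ they satisfy
$$
\Om(u,dv')=-\<G_u,\Phi_{v'}\>,\qquad \Om(dv'',u)=-\<G_{v''},\Phi_u\>.
$$
The first relation gives $\bar\Phi_v=\Phi_{v'}+G_{dv'}=\Pc_W\Phi_{v'}$, which takes values
in $\Pc_WT$. The second one gives
$$
d\bar\va_v=\<G_{v''},df\>+\Om(dv'',z_W)=\<G_{v''},df-\Phi_{z_W}\>=\<\bar G_v,df_W\>.
$$
Since $\Om(u'',W)=0$, we have $\bar\Om(u,v)=\Om(u'',v')$, and therefore
$d\bar\Om(u,v)=\<G_{u''},\Phi_{v'}\>=\<\bar G_u,\bar\Phi_v\>$. For the same reason
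$\bar\Om(u,\bar Lv)=\Om(u'',Lv'')$. So (\ref{eq:alg}) for the new datum is (\ref{eq:alg})
evaluated at $u'',v''$.

It remains to check (\ref{eq:L}). Put $h=w_W(\beta_{v''})-(c-\tc)\va_{v''}z_W$, which
takes values in $W$. By (\ref{eq:tr}) and (\ref{eq:L}), the shape operators $A^W$ of $f_W$
satisfy
$$
A^W_{\bar\beta_v}+(c-\tc)\bar\va_v\,df_W=-\Pc_W\Phi_{Lv''-h}.
$$
For $u\in W$ we have
$$
\Om(u,h)=\rho(u,v'')=\Om(u,Lv'')+\Om(v'',Lu)=\Om(u,Lv''),
$$
because $Lu\in W$. Thus $Lv''-h=(Lv)'$, and (\ref{eq:L}) follows.

Finally, $\det\Om=\det\Om_W\det\bar\Om$ in adapted bases. In the regular case, testing
against $W$ and against the vectors $v''$ shows that $z=z_W+\bar z'$ and
$w(y)=w_W(y)+\bar w(\Pc_Wy)'$. Hence $\tilde f=f_W-\bar G_{\bar z}$ and
$\Pc=\bar\Pc\Pc_W$.\qed

We call a datum \emph{reduced} if $C$ does not vanish identically on any nonzero
$L$-invariant subspace.

\begin{proposition}\label{prop:reduce}
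Given a regular datum, let $K$ be an invariant subspace on which $C$ vanishes identically.
Then $K^\perp=\{v:\Om(K,v)=0\}$ is a constant invariant subspace, and
$K^\perp/(K\cap K^\perp)$ inherits a regular datum of rank at most $\dim V-\dim K$ whose
transform is $\tilde f$. If $c=\tc=0$, one must first apply a Combescure step to $f$. If
$K$ is the largest such subspace, then the new datum is reduced.
\end{proposition}

\proof For $u\in K$, the function $\Om(u,v)=-\Om(v,u)$ is constant by (\ref{eq:d}), and
$\Om(u,Lv)=-\Om(v,Lu)=\Om(Lu,v)$ by (\ref{eq:alg}). Hence $K^\perp$ is constant and
invariant.

If $c=\tc=0$, then $\va_u$ is constant for $u\in K$, but possibly nonzero. Choose
$z_0\in V$ with $\Om(u,z_0)=\va_u$ for all $u\in K$. Replace $f$ by $f-G_{z_0}$ and
$\va_v$ by $\va_v-\Om(v,z_0)$. The result is a datum with the same transform. So in all
cases we may assume that both $G$ and $\va$ vanish on $K$.

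The datum restricted to $K^\perp$ now descends to the quotient. The space
$\{u:\Om(u,K^\perp)=0\}$ contains $K$ and has the same dimension, so it equals $K$, and
the quotient datum is regular. The functions $z$ and $w(y)$ take values in $K^\perp$, and
their classes solve the corresponding equations on the quotient. Thus $\tilde f$ and $\Pc$
are unchanged. For the last assertion, an invariant subspace of the quotient on which $C$
vanishes lifts to one of $V$, which must lie in $K$.\qed

\section{A decomposition theorem along invariant subspaces}

We say that a transformation is \emph{elementary} if it is of one of the following types:
\begin{itemize}
\item[(I)] $\dim V=1$;
\item[(II)] $\dim V=2$ and $L$ has no real eigenvalue;
\item[(III)] $\dim V=2$ and $(L-I)^2=0$.
\end{itemize}
Type III will not appear until the next section.

\begin{lemma}\label{le:radical}
Assume that $s=0$ and $(c,\tc)\in\Dc$. Let $W$ be an invariant subspace for an $L$-datum,
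and let $x\in M$. Then $K=\{u\in W:\Om(u,W)=0\mbox{ at }x\}$ is invariant, and $C|_K$
vanishes at $x$.
\end{lemma}

\proof If $u\in K$, then $\Om(u,u)=\Om(u,Lu)=0$. By (\ref{eq:alg}), both $g$ and $r$
vanish on $Cu$, that is,
$$
|\nu_u|^2+c\va_u^2=0=|\beta_u|^2+(\tc-c)\va_u^2 .
$$
Since $(c,\tc)\in\Dc$, we get $Cu=0$. Then (\ref{eq:alg}) gives $\Om(W,u)=0$ and
$\Om(W,Lu)=0$. So the right radical of $\Om_W$ contains both $K$ and $LK$, and it has the
same dimension as $K$.\qed

\begin{theorem}\label{thm:A}
Let $f\colon M^n(c)\to\Q^{n+p}(\tc)$, $(c,\tc)\in\Dc$, be an isometric immersion, and let
$\tilde f$ be an $L$-transform of $f$ with $L$ invertible. After a Combescure step if
$c=\tc=0$, the map $\tilde f$ is given by a reduced datum, whose operator is induced by
$L$ on a subquotient of $V$. For such a datum, again denoted by $(V,L)$, the following
hold on all of $M$.
\begin{itemize}
\item[$(i)$] For every invariant subspace $W$ the form $\Om_W$ is nondegenerate, so $f_W$
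is a framed map with curvature $c$.
\item[$(ii)$] If $W\subset W'$ are invariant, then $f_{W'}$ is a transform of $f_W$ whose
operator is the one induced by $L$ on $W'/W$.
\item[$(iii)$] The transformation is a composition of one transformation of type I for
each real eigenvalue of $L$ and one of type II for each pair of nonreal conjugate
eigenvalues. The eigenvalues are counted with multiplicity and may be taken in any order.
\end{itemize}
\end{theorem}

\proof The first assertion is Proposition \ref{prop:reduce}. By Lemmas \ref{le:radical}
and \ref{le:exist}$(i)$, the radical of $\Om_W$ at any point is an invariant subspace on
which $C$ vanishes identically. It is therefore zero, which proves $(i)$. Part $(ii)$ is
Proposition \ref{prop:split} applied to the restriction of the datum to $W'$. For $(iii)$,
apply $(ii)$ along a flag of invariant subspaces whose successive quotients carry the
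eigenvalues in the prescribed order.\qed

\begin{remarks}{\em
$(i)$ Suppose that $L=L_1\oplus L_2$ on $V_1\oplus V_2$, where $L_1$ and $L_2$ have
disjoint spectra. Then neither reduction nor invertibility of $L$ is needed. Indeed, the
radical $K$ of $\Om_{V_1}$ satisfies $\Om(u,Lv)=\Om(Lu,v)$ for $u\in K$, by
Lemma \ref{le:radical} and (\ref{eq:alg}). Hence $\Om(K,V_2)=0$, and so $K=0$. This
recovers Theorem 31 of \cite{gt} for nonderogatory $L$, which is the case its proof
addresses. For derogatory $L$ some reduction is necessary, as is shown by $L=I$ on $\R^2$
with $C=0$ and $\Om$ constant and skew-symmetric.

\noindent $(ii)$ Theorem \ref{thm:A} attaches to a reduced datum a configuration of
submanifolds $f_W$ indexed by the whole lattice of invariant subspaces. Each of them is
given algebraically by $f_W=f-G_{z_W}$. If $L$ is nonderogatory with real eigenvalues of
multiplicities $k_1,\dots,k_l$, the configuration is a box with $\prod(k_i+1)$ vertices
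whose edges are scalar transformations. The Bianchi cube of \cite[Theorem 34]{gt}
corresponds to $k_1=\dots=k_l=1$.}
\end{remarks}

\section{Factorization for arbitrary curvatures}

In this section $c$, $\tc$ and $s$ are arbitrary, and all framed maps have curvature $c$
and flat normal bundle. We work with germs at a point $x_0$, and all algebraic conditions
refer to that point.

\subsection{Auxiliary transformations}

Call $\mu>0$ \emph{admissible} if $q_\mu$ is nondegenerate and $(\mu-1)\<\xi,\xi\><0$ for
some $\xi\in N$. The admissible numbers fill at least one of the intervals $(0,1)$ and
$(1,\infty)$, except possibly for one point.

For such a $\mu$ the form $q_\mu$ is indefinite, and $\dim\E\geq3$. Hence its null cone
$\Lambda_\mu$ spans $\E$ and is an irreducible real algebraic set. Thus, \emph{given
finitely many polynomials none of which vanishes identically on $\Lambda_\mu$, there is a
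point of $\Lambda_\mu$ at which they are all nonzero.} The form $g$ is one such
polynomial. Indeed, if $\<U,U\>=1$ and $(\mu-1)\<\xi,\xi\>=-\mu$, then
$(U,\xi,0)\in\Lambda_\mu$, and $g$ takes the value $1/(1-\mu)$ there.

Given a datum, we define linear forms $\Gamma_v$ on $\E$, for $v\in V$, by
$$
\Gamma_v(\ve)=r(Cv,\ve)-g(CLv,\ve).
$$

\begin{lemma}\label{le:Z}
Given a regular datum, let $\mu$ be admissible and not an eigenvalue of $L$, and let
$\ve\in\Lambda_\mu$. Then the datum extends to $V^+=V\oplus\R e$ with $Le=\mu e$,
$Ce=\ve$, $\Om(e,e)=g(\ve,\ve)/2$ and
\begin{equation}\label{eq:cross}
\Om(e,(\mu-L)v)=q_\mu(\ve,Cv),\qquad \Om((\mu-L)v,e)=\Gamma_v(\ve).
\end{equation}
The scalar datum $V^+/V$ on $\tilde f$ has $\bar Ce=\Pc Z_\mu\ve$, where $Z_\mu$ is a
linear isometry of $q_\mu$ that depends rationally on $\mu$. The datum $V^+$ is regular if
and only if $g(Z_\mu\ve,Z_\mu\ve)\neq0$.
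\end{lemma}

\proof Define $\Om(e,v)$ by the first formula in (\ref{eq:cross}), and put
$\Om(v,e)=g(Cv,\ve)-\Om(e,v)$. This gives the second formula. The first identity in
(\ref{eq:alg}) and the identity (\ref{eq:mu}) then hold on $V^+$, so
Lemma \ref{le:exist}$(ii)$ applies.

For any $\ve\in\E$ define
\begin{equation}\label{eq:Z}
Z_\mu\ve=\ve-Cv_0,\quad\mbox{where}\quad
\Om(v_0,(\mu-L)v)=q_\mu(\ve,Cv)\ \mbox{ for all }v\in V.
\end{equation}
By (\ref{eq:mu}), we have $q_\mu(Cv_0,Cv_0)=2\Om(v_0,(\mu-L)v_0)=2q_\mu(\ve,Cv_0)$. Hence
$Z_\mu$ preserves $q_\mu$. If $\ve\in\Lambda_\mu$, then $e''=e-v_0$ in the notation of
Proposition \ref{prop:split}, applied to $V\subset V^+$. The remaining assertions follow
from that proposition.\qed

Suppose that $g(\ve,\ve)\neq0$ and $g(Z_\mu\ve,Z_\mu\ve)\neq0$. Applying
Proposition \ref{prop:split} to $\R e\subset V^+$, we obtain a regular datum on the scalar
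transform $f_{\R e}$. Its space is $V^+/\R e\cong V$, its operator is again $L$, and
\begin{equation}\label{eq:schur}
\bar\Om(u,v)=\Om(u,v)-\frac{\Om(u,e)\,\Om(e,v)}{\Om(e,e)}.
\end{equation}
We call it a \emph{shift} of the given datum. Its transform $f_{V^+}$ is a scalar
transform of $\tilde f$, so by Proposition \ref{prop:basic} we have a chain
$$
f\longrightarrow f_{\R e}\longrightarrow f_{V^+}\longrightarrow\tilde f
$$
whose first and last steps are of type I. Thus a datum may be replaced by a shift at the
cost of two steps.

\begin{lemma}\label{le:shift}
Let $a,b\in V$ be such that $\Gamma_{L^ia}\neq0$ and $CL^jb\neq0$ for some $i,j\geq0$.
Then there is a shift with $\Om(a,e)\,\Om(e,b)\neq0$.
\end{lemma}

\proof Expanding at $\mu=\infty$, we see that the rational functions
$\Gamma_{(\mu-L)^{-1}a}$ and $C(\mu-L)^{-1}b$ of $\mu$ are not identically zero. Choose an
admissible $\mu$, outside the spectrum of $L$, at which both are nonzero. By
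(\ref{eq:cross}), $\Om(a,e)$ and $\Om(e,b)$ are then nonzero linear forms in $\ve$. Since
$Z_\mu\Lambda_\mu=\Lambda_\mu$, neither $g$ nor $g\circ Z_\mu$ vanishes identically on
$\Lambda_\mu$. Take $\ve\in\Lambda_\mu$ at which these four polynomials are nonzero.\qed

\subsection{The factorization theorem}

We first obtain the factorization among framed maps, and then remove the singularities of
the intermediate maps.

\begin{proposition}\label{prop:gen}
Let $\tilde f$ be an $L$-transform of rank $k$ of a framed map $f$ with curvature $c$ and
flat normal bundle, with $L$ invertible. Then, near any point $x_0$, $\tilde f$ is obtained
from $f$ in at most $4k$ steps. Each step is an elementary transformation with invertible
operator or, if $c=\tc=0$, a Combescure step. Type III occurs only if $g$ is indefinite on
$\ker q_1$.
\end{proposition}

\proof Let $W$ be a minimal nonzero invariant subspace, and let $\delta\in\{1,2\}$ be its
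dimension. By induction, it suffices to lower the rank by at least $\delta$ at the cost of
at most $4\delta$ steps. Let $d$ be the corank of $\Om_W$ at $x_0$.

\smallskip\noindent\emph{Case 1: $d=0$.} Proposition \ref{prop:split} splits off one step
of type I or II, and lowers the rank by $\delta$.

\smallskip\noindent\emph{Case 2: $C|_W=0$.} By Lemma \ref{le:exist}$(i)$ and
Proposition \ref{prop:reduce}, the rank drops by at least $\delta$, at the cost of at most
one Combescure step.

\smallskip\noindent\emph{Case 3: $d>0$, $C|_W\neq0$ and $\Gamma|_W\neq0$.} Choose nonzero
$a,b\in W$ with $\Om(a,W)=0=\Om(W,b)$. Since $W$ is minimal, it is spanned by the vectors
$L^ia$, and also by the vectors $L^jb$. So Lemma \ref{le:shift} gives a shift with
$\Om(a,e)\Om(e,b)\neq0$. On $W$, the form $\Om(\,\cdot\,,e)$ is then not in the column
space of $\Om_W$, and $\Om(e,\,\cdot\,)$ is not in its row space. By (\ref{eq:schur}), the
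shift lowers $d$ by one.

\smallskip\noindent\emph{Case 4: $d>0$, $C|_W\neq0$ and $\Gamma|_W=0$.} Let
$u\in W\otimes\C$ be an eigenvector, with eigenvalue $\lambda\neq0$. Then $\eta=Cu$ is
nonzero, and $q_\lambda(\eta,\,\cdot\,)=-\Gamma_u=0$. Hence $q_\lambda$ is degenerate, so
$\lambda$ is real and we may assume that $W=\R u$. Moreover,
$g(\eta,\eta)=2\Om(u,u)=0$.

If $\lambda\neq1$, then $\ker q_\lambda$ must be the summand $\R$, and
$\lambda\tc+c-\tc=0$. This forces $\tc\neq0$, so $g$ has no null vector in
$\ker q_\lambda$, a contradiction. Thus $\lambda=1$, and $\eta$ is a null vector of
$\ker q_1$. This kernel is $N$ or $N\oplus\R$, the latter when $c=0\neq\tc$. So $g$ is
nondegenerate on it, and we can choose $\zeta\in\ker q_1$ with
$$
g(\zeta,\zeta)\neq0\quad\mbox{and}\quad g(\eta,\zeta)\neq0 .
$$

Let $\ell$ be a linear form on $V$ that vanishes on $(L-I)V$. Extend the datum to
$V^+=V\oplus\R e$ by setting $Le=e$, $Ce=\zeta$ and
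$$
\Om(e,e)=g(\zeta,\zeta)/2,\qquad \Om(e,v)=\ell(v),\qquad \Om(v,e)=g(Cv,\zeta)-\ell(v).
$$
Lemma \ref{le:exist}$(ii)$ allows this, because (\ref{eq:mu}) holds with $\mu=1$. The
extension is regular for $\ell=0$, and hence for small $\ell$. We will find an invariant
plane $W^+\subset V^+$ on which $\Om$ is nondegenerate. This gives a chain
\begin{equation}\label{eq:chain}
f\longrightarrow f_{W^+}\longrightarrow f_{V^+}\longrightarrow\tilde f
\end{equation}
whose middle step has rank $k-1$ and whose last step is of type I.

Suppose first that $u\notin(L-I)V$. Take $\ell$ small with
$\ell(u)\notin\{0,g(\eta,\zeta)\}$, and let $W^+=\spa\{u,e\}$. The determinant of $\Om$ on
$W^+$ is $-\ell(u)(g(\eta,\zeta)-\ell(u))\neq0$. Since $\Om(e,e)\neq0$, the first step of
(\ref{eq:chain}) splits into two steps of type I. The cost is three steps.

Suppose now that $u=(L-I)h$ for some $h\in V$. We first arrange that $\Om(h,u)\neq0$. We
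have $\Gamma_h=-q_1(Ch,\,\cdot\,)-g(\eta,\,\cdot\,)$, so $\Gamma_h(\zeta)\neq0$. If
$\Om(h,u)=0$, apply Lemma \ref{le:shift} with $a=h$ and $b=u$. By (\ref{eq:schur}), the
resulting shift has $\bar\Om(h,u)\neq0$. Since $\Gamma_u=0$, formula (\ref{eq:cross})
shows that $u''=u$ for this shift. Hence $\bar Cu$ is the image of $\eta$ under the
isometry $\Pc$ of the auxiliary transformation, and is again a nonzero null vector of
$\ker q_1$. So, at the cost of two steps, we may assume that $\Om(h,u)\neq0$.

Now take $\ell=0$, and rescale $\zeta$ so that $\Om(u,h)+g(\eta,\zeta)\neq0$. The plane
$W^+=\spa\{u,h+e\}$ is invariant, because $(L-I)(h+e)=u$. On it we have
$$
\Om(u,u)=0,\qquad \Om(h+e,u)=\Om(h,u)\neq0,\qquad \Om(u,h+e)=\Om(u,h)+g(\eta,\zeta)\neq0 .
$$
So $\Om$ is nondegenerate on $W^+$, and the first step of (\ref{eq:chain}) is of type III.
The cost is at most four steps.

\smallskip
To conclude, note that Case 4 requires $\delta=1$, and that for $\delta=1$ Case 3 leads
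directly to Case 1. So either Case 4 applies at the outset, or we reach Case 1 or Case 2
after at most $\delta$ shifts. The total cost is at most $\max\{4,2\delta+1\}\leq4\delta$
steps.\qed

\begin{lemma}\label{le:imm}
Assume that $(c,\tc)\neq(0,0)$. Let $f_0\to\dots\to f_m$ be a chain of transformations
with invertible operators $L_1,\dots,L_m$, where $f_m$ is an immersion at $x_0$. Then each
$f_j$ has a scalar transform $\hat f_j$ that is an immersion at $x_0$, in such a way that
$\hat f_j$ is an $L_j$-transform of $\hat f_{j-1}$ for $1\leq j\leq m$.
\end{lemma}

\proof Let $\mathcal H_j$ be the vector space of maps $t\,df_j+A^j_\xi$ at $x_0$, with
$t\in\R$ and $\xi$ normal to $f_j$. Suppose that a vector $X$ is annihilated by
$\mathcal H_{j-1}$. By (\ref{eq:L}) and the invertibility of $L_j$, it is annihilated by
every $\Phi_v$ of the $j$-th datum, and hence by $\mathcal H_j$, in view of (\ref{eq:tr}).
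Since $f_m$ is an immersion, no $\mathcal H_j$ annihilates a nonzero vector.

We claim that $\mathcal H_j$ contains an invertible map. The argument is that of Moore
\cite{mo} for flat bilinear forms. Take $H\in\mathcal H_j$ of maximal rank, and let
$X\in\ker H$ and $H'\in\mathcal H_j$. Then $H'X\in\operatorname{im}H$, for otherwise
$H+tH'$ would have larger rank for small $t\neq0$. On the other hand, flatness of the
normal bundle gives $\<H'X,HY\>=\<H'Y,HX\>=0$ for all $Y$. Thus $H'X=0$ for all $H'$, so
$X=0$, and the claim follows.

Fix an admissible $\mu$ outside the spectra of all the $L_j$. Consider a scalar datum on
$f_j$ with eigenvalue $\mu$ and initial value $\ve=(\nu,\beta,\va)\in\Lambda_\mu$, where
$g(\ve,\ve)\neq0$. It has $2\mu\Om=r(\ve,\ve)$. By (\ref{eq:L}) and (\ref{eq:tr}), its
transform is an immersion at $x_0$ if and only if
$$
\Delta_j(\ve)=\det\big((\<\beta,\beta\>+(c-\tc)\va^2)\,df_j+2\va A^j_\beta\big)\neq0 .
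$$
Up to sign, the map $(\beta,\va)\mapsto(\<\beta,\beta\>+(c-\tc)\va^2,\,2\va\beta)$ has
Jacobian $4(2\va)^{p-1}((c-\tc)\va^2-\<\beta,\beta\>)$, so its image has interior points.
By the claim, $\Delta_j$ is therefore a nonzero polynomial in $(\beta,\va)$. The
projection of $\Lambda_\mu$ to $N\oplus\R$ contains the nonempty open set on which
$q_\mu<0$. Hence $\Delta_j$ does not vanish identically on $\Lambda_\mu$.

Given $\ve_0$ in the cone of $f_0$, define $\ve_j=\Pc Z_\mu\ve_{j-1}$, using the $j$-th
datum. The maps $\ve_0\mapsto\ve_j$ are linear isomorphisms between the cones. So we can
choose $\ve_0$ with $g(\ve_j,\ve_j)\neq0$ and $\Delta_j(\ve_j)\neq0$ for all $j$. Let
$\hat f_j$ be the scalar transform of $f_j$ determined by $\mu$ and $\ve_j$. By
Lemma \ref{le:Z} and Proposition \ref{prop:split}, it is also the transform of
$\hat f_{j-1}$ by a shift of the $j$-th datum.\qed

\begin{theorem}\label{thm:B}
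Let $f\colon M^n(c)\to\Q_s^{n+p}(\tc)$, $(c,\tc)\neq(0,0)$, be an isometric immersion with
flat normal bundle. Let $\tilde f$ be an $L$-transform of $f$ of rank $k$, with $L$
invertible, and let $x_0$ be a point at which $\tilde f$ is an immersion. Then on a
neighborhood of $x_0$ there are immersions
$$
f=f_0,\ f_1,\ \dots,\ f_m=\tilde f,\qquad m\leq4k+2,
$$
with flat normal bundle and induced Riemannian metrics of constant curvature $c$, such
that each $f_j$ is an elementary transform of $f_{j-1}$. If $s=0$, then types I and II
suffice unless $c=0>\tc$.
\end{theorem}

\proof Apply Lemma \ref{le:imm} to the chain given by Proposition \ref{prop:gen}. This
produces a chain of immersions with the same operators, which starts at a scalar transform
of $f$ and ends at a scalar transform of $\tilde f$. Add the step from $f$ at the
beginning and the step to $\tilde f$ at the end, the latter by
Proposition \ref{prop:basic}. If $s=0$, then $g$ is indefinite on $\ker q_1$ only for
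$c=0>\tc$.\qed

\begin{remarks}\label{re:singular}{\em
$(i)$ For $c=\tc=0$, the factorization is given by Theorem \ref{thm:A} if $s=0$, and by
Proposition \ref{prop:gen} for any $s$. In both, the intermediate maps may be singular.

\noindent $(ii)$ If $L$ is singular, the factorization of Proposition \ref{prop:gen} still
holds near every point of an open dense subset. The operators of the steps may then be
singular, and if $c=\tc<0$ one must also allow steps of rank two with $L^2=0$.

To see this, it suffices to find one such point in each open set, so the base point may be
moved during the induction. Only a line $W=\R u$ with $Lu=0$ needs attention. If $Cu$
vanishes on the open set, Proposition \ref{prop:reduce} applies. Otherwise we choose $x_0$
with $Cu\neq0$, and we are in Case 1, 3 or 4. In Case 4, $\eta$ is a null vector of
$\ker q_0$, which forces $c=\tc<0$ and $\ker q_0=T\oplus\R$. The argument then goes
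through with the eigenvalue $0$ in place of $1$ and with $\zeta=(0,0,t)$, $t\neq0$. The
required extension is $G_e=\tc tf$, $Le=0$. The proof of Lemma \ref{le:exist}$(ii)$ applies
to it, because $\Phi_e$ is a multiple of $df$.

\noindent $(iii)$ For $s=0$ and $(c,\tc)\in\Dc$, Lemma \ref{le:radical} shows that only
Cases 1 and 2 occur. So for singular $L$, and with no assumption on the normal bundle,
there is a local factorization on an open dense subset into at most $k$ steps of types I
and II, together with Combescure steps if $c=\tc=0$.}
\end{remarks}

\section{Examples}

In this section we illustrate Theorem \ref{thm:A}, and we show that neither its range nor
the rank of the elementary factors can be improved. We take $s=0$ and an immersion $f$
with flat normal bundle. By Lemma \ref{le:exist}$(ii)$, a datum is obtained by
prescribing values at $x_0$ that satisfy (\ref{eq:alg}). We denote by $U,U'$ orthonormal
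tangent vectors and by $\xi$ a unit normal vector at $x_0$.

\subsection{A Jordan block that is an iterate of scalar transformations}

Let $La_1=a_1/2$ and $La_2=a_2/2+a_1$. At $x_0$, set $\va=0$ and
$$
Ca_1=(U,\xi,0),\qquad Ca_2=(-U,\xi,0),\qquad \Om(a_i,a_j)=\delta_{ij}.
$$
Then (\ref{eq:alg}) holds, with $\rho(a_i,a_j)=1$ for all $i,j$. The datum is reduced and
$L$ is not diagonalizable. Yet Proposition \ref{prop:split}, applied to $W=\R a_1$,
expresses $\tilde f$ as an iterate of two scalar transformations with eigenvalue $1/2$.
Both $f_W$ and $\tilde f$ are immersions at $x_0$, because $\va(x_0)=0$.

\subsection{Indecomposable data outside $\Dc$}

Let $\tc<0$ and $\tc\leq c\leq0$, and let $t\neq0$. Put
$$
\eta=t\,(\sqrt{-c}\,U,\ \sqrt{c-\tc}\,\xi,\ 1),\qquad \theta=(U',0,0).
$$
For both $g$ and $r$, the vector $\eta$ is null and orthogonal to $\theta$. Also,
$g(\theta,\theta)=1$ and $r(\theta,\theta)=0$.

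Fix $m\geq1$ and a real number $\lambda\neq0$. Let $La_j=\lambda a_j+a_{j-1}$ for
$1\leq j\leq2m$, where $a_0=0$. Set $Ca_1=\eta$, $Ca_{m+1}=\theta$, and $Ca_j=0$ for all
other $j$. With $\sigma_{ij}=1/2$ for $i\leq j$ and $\sigma_{ij}=-1/2$ for $i>j$, define
$$
\Om(a_i,a_j)=\begin{cases}\lambda\sigma_{ij}&\mbox{if }i+j=2m+1,\\
\sigma_{ij}&\mbox{if }i+j=2m+2,\\ 0&\mbox{otherwise.}\end{cases}
$$
The expressions $\Om(a_i,a_j)+\Om(a_j,a_i)$ and $\Om(a_i,a_{j-1})+\Om(a_j,a_{i-1})$ vanish
unless $i=j=m+1$, in which case they equal $1$ and $-\lambda$, respectively. This is the
first identity in (\ref{eq:alg}), together with (\ref{eq:mu}) for $\mu=\lambda$.

The matrix of $\Om$ is antitriangular with nonzero antidiagonal, so the datum is regular
near $x_0$. It is reduced, because every nonzero invariant subspace contains $a_1$. For
small $t$ the vector $z(x_0)$ is small, so $\tilde f$ is an immersion at $x_0$. However,
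the proper nonzero invariant subspaces are $W=\spa\{a_1,\dots,a_j\}$ with $j<2m$, and
$\Om(a_1,W)=0$ at $x_0$ for each of them. Thus Theorem \ref{thm:A}$(i)$ fails for every
pair $(c,\tc)\notin\Dc$ and in every even rank, whereas Theorem \ref{thm:B} still applies.

\subsection{Rank two cannot be avoided}

Let $f(x)=(e^{ix_1},\dots,e^{ix_n})\in\R^{2n}$, so that $c=\tc=0$, and let $x_0=0$. Put
$U_j=\partial_jf$ and $\xi_j=\partial_jU_j$. Then $\E$ is the orthogonal sum of the planes
$\E^j=\spa\{U_j,\xi_j\}$.

Fix $\lambda\in\C\setminus\R$ and $\tau$ with $\tau^2=\lambda/(1-\lambda)$. The vector
$\ve=U_1+\tau\xi_2$ is null for the complex bilinear form $q_\lambda$. Let $V=\R^2$, and
let $La=\lambda a$ for some nonzero $a\in V\otimes\C$. The values
$$
Ca=\ve,\qquad \Om(a,a)=g(\ve,\ve)/2,\qquad
\Om(a,\bar a)=q_\lambda(\ve,\bar\ve)/(\lambda-\bar\lambda),
$$
together with their conjugates, satisfy (\ref{eq:alg}). The resulting datum is regular by
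Lemma \ref{le:radical}. Taking $\va(0)=0$, we get an immersion $\tilde f$ near $0$.

\begin{proposition}
On no neighborhood of $0$ can $\tilde f$ be obtained from $f$ by finitely many
transformations of type I and Combescure steps.
\end{proposition}

\proof By the $\mu$-system of a framed map we mean the system (\ref{eq:sys}) for $C$ with
$L=\mu$. It is unchanged by Combescure steps. Given a regular datum, formula (\ref{eq:Z})
defines $Z_\mu$ at every point. Since $\Lambda_\mu$ spans $\E$, Lemma \ref{le:Z} shows
that $\Pc Z_\mu$ maps solutions of the $\mu$-system to solutions of the $\mu$-system of
the transform, for all but finitely many $\mu\in(0,1)$.

Suppose that a chain as in the statement exists, and let $Y_\mu$ be the product of the
maps $\Pc Z_\mu$ of its scalar steps. It is rational in $\mu$, and it is finite and
invertible at every nonreal $\mu$. Now let $\Pc$ and $Z_\mu$ refer to our datum of rank
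two. Then $H_\mu=Y_\mu^{-1}\Pc Z_\mu$ is rational in $\mu$ at each point, and it preserves
the solutions of the $\mu$-system of $f$.

In the frame $U_j,\xi_j$, the fundamental solution of that system is block diagonal, with
blocks $\exp(x_jB)$, where
$$
B=\begin{pmatrix}0&1-1/\mu\\-1&0\end{pmatrix},\qquad B^2=\kappa^2I,\qquad
\kappa^2=1/\mu-1 .
$$
Let $y$ be a column of the $(i,j)$ block of $H_\mu(0)$, with $i\neq j$. At the point $t$
of the $x_i$-axis, the same column of $H_\mu$ equals
$$
\cosh(t\kappa)\,y+\kappa^{-1}\sinh(t\kappa)\,By .
$$
The matrix $B$ has no eigenvalue in the field $\R(\mu)$. So if $y\neq0$, then $y$ and $By$
are independent over that field, and $\cosh(t\kappa)$ would be a rational function of
$\mu$. This is false for $t\neq0$. Therefore $H_\mu(0)$ is block diagonal.

By (\ref{eq:Z}), $Z_\mu(0)$ has a simple pole at $\lambda$, with residue
$-q_\lambda(\,\cdot\,,\ve)\,Cb$, where $\Om(b,a)=1$ and $\Om(b,\bar a)=0$. Here $Cb\neq0$,
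because $\ve$ and $\bar\ve$ are linearly independent. Thus the residue of $H_\mu(0)$ at
$\lambda$ is a block diagonal map of rank one whose kernel is the $q_\lambda$-orthogonal
complement of $\ve$. This forces $\ve$ to lie in a single $\E^j\otimes\C$, a
contradiction.\qed

\end{document}
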